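\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\stmt}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\pf}[1][Proof]{\par\medskip\noindent{\it #1}\quad}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A short proof of the existence of martingale solutions to stochastic semilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of R\"ockner, Zhu and Zhu on martingale solutions to semilinear equations on Hilbert spaces with additive, possibly white, noise and a singular drift. The hypotheses are unchanged, and the solution has continuous paths in the state space. The proof rests on one observation: the defect in a coordinate of the equation becomes lower semicontinuous, for coordinatewise convergence of paths, once any positive multiple of the a priori functional is added to it. A single application of the portmanteau theorem then yields both the limit equation and the moment estimate. No compactness theorem for vector-valued functions, Skorokhod representation, uniform integrability argument or martingale representation is needed. The existence theorem for the associated Fokker-Planck equation follows from the same proof.
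\end{abstract}

\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H15, 60B10, 35Q84}

\smallskip
\noindent{\footnotesize{\bf Keywords}: martingale solutions, stochastic PDEs, lower semicontinuity, Fokker-Planck equations}

\section{Introduction}

Throughout, $(H,\langle\cdot,\cdot\rangle,|\cdot|)$ is a separable real Hilbert space and $0\le s<T$ are fixed. We study the equation
\begin{equation}\label{sde}
dX(t)=\big(AX(t)+F(t,X(t))\big)dt+\sqrt G\,dW(t),\qquad X(s)=x\in H,
\end{equation}
on $I:=[s,T]$. The operator $A$ is negative definite and self-adjoint, $W$ is a cylindrical Wiener process, and the bounded operator $G\ge0$ may be degenerate or have infinite trace. The drift $F$ is defined only on a Borel set $D(F)\subset[0,T]\times H$ and takes values in the dual of $D((-A)^{1/2})$.

Bogachev, Da Prato and R\"ockner [BDR10] solved the Fokker-Planck equation (FPE) belonging to \eqref{sde} for invertible $G$ and $H$-valued $F$, under an approximation condition on $F$. R\"ockner, Zhu and Zhu [RZZ14, Theorem 2.3] showed that a condition of this kind gives a martingale solution to \eqref{sde} itself, in the generality just described. Their theorem covers equations on $(0,1)$ driven by space-time white noise whose drift combines a Burgers term with a reaction term of polynomial growth; see [RZZ14, Section 4].

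The proof in [RZZ14] obtains tightness in $L^2(I;H)\cap C(I;D(A)^*)$ from the compactness theorems of [FG95] and changes the probability space by Skorokhod's theorem. It then proves $L^1$-convergence of the drifts by truncation and a second approximation, identifies a martingale and its quadratic variation, and recovers $W$ from a martingale representation theorem. The aim of this note is to prove the same theorem without these steps. There are two changes.

\textbf{(a)} We take the joint law of the coordinates of the solution and of the noise, in a countable product of copies of $C(I;\R)$. There tightness is the scalar Arzel\`a-Ascoli theorem, and the Wiener process is part of the limit.

\textbf{(b)} Let $S$ be the functional that appears in the a priori estimate, and let $\Delta$ be the difference of the two sides of one coordinate of \eqref{sde} at a fixed time. Although $\Delta$ need not be continuous, $\eps S+|\Delta|$ is lower semicontinuous for every $\eps>0$. If the expectations of $S$ along the approximations are at most $M$, the limit law therefore satisfies
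\[
E\big[\eps S+|\Delta|\big]\le\eps M\qquad\text{for all }\eps>0 .
\]
This says both that $ES\le M$ and that $\Delta=0$ almost surely.

Several ingredients are borrowed. The energy estimate in Lemma 2.4 is the one used in [BDR10] and [RZZ14], and we include its proof. Keeping the noise in the joint law is classical, see e.g.\ [Be95]. For finite-dimensional equations with continuous coefficients, Hofmanov\'a and Seidler [HS12] showed how to do without both representation theorems; see also [OS18]. This is the closest earlier work in method, and (b) takes the place of the continuity of the coefficients assumed there. The product topology of $\R^\N$ is used for Fokker-Planck and continuity equations in [BDRS15] and [AT14, Section 7], and the former also works with drifts that are continuous on compact level sets. Adding a small multiple of a function with compact level sets, in order to gain lower semicontinuity, is a device from the theory of Young measures; see [Ba00]. What we add is its application to the defect of \eqref{sde}, which settles the whole passage to the limit at once.

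Section 2 contains the hypotheses and the complete proof. Besides elementary stochastic calculus, it uses only Prokhorov's theorem, the portmanteau theorem and the continuity of the stochastic convolution. In Section 3 we deduce the existence theorem for the FPE, [RZZ14, Theorem 3.1].

\section{Existence of martingale solutions}

The following two hypotheses are those of [RZZ14].

\stmt{Hypothesis 2.1} (i) $A$ is self-adjoint, $A\le\omega$ for some $\omega<0$, and $A^{-1}$ is compact.

(ii) $G$ is a bounded, symmetric, nonnegative operator on $H$.

(iii) For some $\delta,\delta_1>0$,
\[
\kappa:=\int_0^T\Tr\big[(-A)^\delta e^{rA}G(-A)^\delta e^{rA}\big]dr<\infty,\qquad
\int_0^1r^{-2\delta_1}\Tr\big[e^{rA}Ge^{rA}\big]dr<\infty .
\]

Choose an orthonormal basis $(e_k)_{k\ge1}$ with $Ae_k=-\lambda_ke_k$ and $0<\lambda_k\uparrow\infty$. Put $V:=D((-A)^{1/2})$, so that $D(A)\subset V\subset H\subset V^*\subset D(A)^*$. All dual pairings are written $\langle\cdot,\cdot\rangle$, and $y_k:=\langle y,e_k\rangle$. Thus $|y|_{V^*}^2=\sum_k\lambda_k^{-1}y_k^2$. Through these coordinates we regard $H$ as a subset of $\R^\N$, which carries the product topology.

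A Wiener process on a stochastic basis is always one with respect to the given filtration, and it starts from $0$ at time $s$. By the second condition in (iii), the stochastic convolution $W_A(t):=\int_s^te^{(t-r)A}\sqrt G\,dW(r)$ has a version with continuous paths in $H$ (see [D04, Theorem 2.9]). By It\^o's isometry,
\begin{equation}\label{conv}
\sup_{t\in I}E|(-A)^\delta W_A(t)|^2\le\kappa .
\end{equation}

Let $F:D(F)\to V^*$ be Borel measurable. A \emph{martingale solution} to \eqref{sde} consists of a stochastic basis, a cylindrical Wiener process $W$ on $H$, and a progressively measurable $H$-valued process $X$ with paths a.s.\ in $L^2(I;H)\cap C(I;D(A)^*)$, such that a.s., for all $\phi\in D(A)$ and $t\in I$,
\begin{equation}\label{weak}
\langle X(t)-x,\phi\rangle=\int_s^t\big(\langle X(r),A\phi\rangle+\langle F(r,X(r)),\phi\rangle\big)dr+\int_s^t\langle\phi,\sqrt G\,dW(r)\rangle .
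\end{equation}

\stmt{Hypothesis 2.2} There are a constant $K>0$, a lower semicontinuous function $J:I\times H\to[1,\infty]$ and measurable maps $F_\alpha:I\times H\to D(A)^*$, $\alpha\in(0,1]$, with the following properties for every $\alpha$.

(i) If $(t,y)\in D(F)$, $t\in I$, then $F_\alpha(t,y)\in V^*$, $|F_\alpha(t,y)|_{V^*}\le J(t,y)<\infty$, and
\[
|\langle F(t,y)-F_\alpha(t,y),h\rangle|\le\alpha\,c(h)J^2(t,y),\qquad h\in D(A),
\]
where the constant $c(h)$ depends only on $h$.

(ii) For each $h\in D(A)$ the function $\langle F_\alpha,h\rangle$ is continuous on $I\times H$.

(iii) For each $x\in H$, equation \eqref{sde} with $F_\alpha$ in place of $F$ has a martingale solution $X_\alpha(\cdot,s,x)$, on a stochastic basis that may depend on $\alpha$ and $x$.

(iv) $|F|_{V^*}\le J$ on $D(F)$, $J=\infty$ outside $D(F)$, and
\[
\int_s^tE\,J^2(r,X_\alpha(r,s,x))\,dr\le K\int_s^tJ^2(r,x)\,dr,\qquad x\in H,\ t\in I .
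\]

Set $\delta_2:=\delta\wedge\frac12$ and
\[
m(x):=\int_s^T\big(J^2(r,x)+|x|^2\big)dr,\qquad B:=\{x\in H:\ m(x)<\infty\}.
\]

\stmt{Theorem 2.3} {\it Under Hypotheses 2.1 and 2.2, equation \eqref{sde} has a martingale solution $X$ for every $x\in B$. Its paths belong to $C(I;H)$, and
\begin{equation}\label{est}
E\int_s^T\big(J^2(r,X(r))+|(-A)^{\delta_2}X(r)|^2+|X(r)|^2\big)dr\le C\,m(x),
\end{equation}
with $C$ independent of $x$.}

\medskip
We need two lemmas. The first concerns the linear equation. Write $N_k(t):=\int_s^t\langle e_k,\sqrt G\,dW(r)\rangle$.

\stmt{Lemma 2.4} {\it Let $f$ be a measurable $V^*$-valued process, and let $X=(X_k)$ be a sequence of continuous real processes such that a.s.
\begin{equation}\label{lin}
X_k(t)=X_k(s)+\int_s^t\big(-\lambda_kX_k(r)+f_k(r)\big)dr+N_k(t),\qquad t\in I,\ k\ge1 .
\end{equation}
Suppose that $Q:=1+E|X(s)|^2+E\int_s^T|f|_{V^*}^2dr<\infty$. Then $X\in C(I;H)$ a.s., and
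\[
\sup_{t\in I}E|X(t)|^2+E\int_s^T|(-A)^{\delta_2}X(r)|^2dr\le C_0\,Q,
\]
where $C_0$ depends only on $\lambda_1,\delta,\kappa$ and $T$.}

\pf The process $Y_k:=X_k-\langle W_A,e_k\rangle$ solves $Y_k'=-\lambda_kY_k+f_k$. Hence $(Y_k^2)'\le-\lambda_kY_k^2+\lambda_k^{-1}f_k^2$, that is,
\[
Y_k(t)^2+\lambda_k\int_s^tY_k^2\,dr\le a_k:=X_k(s)^2+\lambda_k^{-1}\int_s^Tf_k^2\,dr,\qquad t\in I .
\]
Since $E\sum_ka_k\le Q$, the series $Y=\sum_kY_ke_k$ a.s.\ converges in $H$ uniformly on $I$, and $E|Y(t)|^2+E\int_s^t|(-A)^{1/2}Y|^2dr\le Q$. Now add $W_A$ and use \eqref{conv}. \eop

For $(t,y)\in I\times\R^\N$ define
\[
\Psi(t,y):=J^2(t,y)+|(-A)^{\delta_2}y|^2+|y|^2\quad\text{if }y\in D((-A)^{\delta_2}),
\]
and $\Psi(t,y):=\infty$ otherwise. Note that $\{\Psi<\infty\}\subset D(F)$. Let
\[
b_k(t,y):=-\lambda_ky_k+\langle F(t,y),e_k\rangle\quad\text{if }\Psi(t,y)<\infty,
\]
and $b_k(t,y):=0$ otherwise. With $c_k:=\lambda_k+\sqrt{\lambda_k}$ we have $|b_k|\le c_k\sqrt\Psi$. Consequently
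\begin{equation}\label{low}
\eps\Psi\pm b_k\ge\frac\eps2\,\Psi-\frac{c_k^2}{2\eps},\qquad\eps>0 .
\end{equation}

\stmt{Lemma 2.5} {\it For all $k$ and $\eps>0$, the functions $\eps\Psi+b_k$ and $\eps\Psi-b_k$ are lower semicontinuous on $I\times\R^\N$. Hence so is $\Psi$.}

\pf By \eqref{low} it suffices to consider sequences $(t_n,y^n)\to(t,y)$ with $\Psi(t_n,y^n)\le R<\infty$. Then $\sum_{j\ge l}(y^n_j)^2\le R\lambda_l^{-2\delta_2}$ for all $n$ and $l$, so $y\in H$ and $y^n\to y$ in $H$. By the lower semicontinuity of $J$ and Fatou's lemma,
\[
\Psi(t,y)\le\liminf_n\Psi(t_n,y^n)\le R .
\]
On $\{\Psi\le R\}$, Hypothesis 2.2 (i) shows that $\langle F,e_k\rangle$ is the uniform limit of the functions $\langle F_\alpha,e_k\rangle$, which are continuous on $I\times H$. Therefore $b_k(t_n,y^n)\to b_k(t,y)$. \eop

\pf[Proof of Theorem 2.3.] Apply the Gram-Schmidt procedure to $\sqrt Ge_1,e_1,\sqrt Ge_2,e_2,\dots$, omitting dependent vectors. This gives an orthonormal basis $(v_j)$ of $H$ such that each $\sqrt Ge_k$ is a finite linear combination of the $v_j$. Consider the Polish space
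\[
\Omega:=C(I;\R)^\N\times C(I;\R)^\N
\]
with coordinates $X=(X_k)$ and $\beta=(\beta_j)$. On $\Omega$ define
\begin{gather*}
N_k:=\sum_j\langle\sqrt Ge_k,v_j\rangle\beta_j,\qquad U_k:=X_k-N_k,\qquad S:=\int_s^T\Psi(r,X(r))\,dr,\\
\Delta_k(t):=U_k(t)-U_k(s)-\int_s^tb_k(r,X(r))\,dr,
\end{gather*}
with $\Delta_k:=0$ on $\{S=\infty\}$. The sum defining $N_k$ is finite, so $U_k$ is a continuous function on $\Omega$.

\step{Step 1. The approximations.} Let $X^n:=X_{1/n}(\cdot,s,x)$, with Wiener process $W^n$, and let $P_n$ be the law on $\Omega$ of $\big((\langle X^n,e_k\rangle)_k,(\langle W^n,v_j\rangle)_j\big)$. Under $P_n$ we have $X(s)=x$ and the following three properties.
\begin{itemize}
\item[(P1)] The $\beta_j$ are independent standard Brownian motions. For each $t$, the future increments $\beta(\cdot\vee t)-\beta(t)$ are independent of the past $(X,\beta)(\cdot\wedge t)$.
\item[(P2)] $E_nS\le M:=C\,m(x)$, with $C$ independent of $n$ and $x$.
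\item[(P3)] A.s., $|U_k(t)-U_k(r)|\le c_k\sqrt{S\,|t-r|}$ and $|\Delta_k(t)|\le c(e_k)S/n$ for all $k,r,t$.
\end{itemize}
Indeed, (P1) holds because $X^n$ is adapted. Hypothesis 2.2 (iv) gives $E\int_s^TJ^2(r,X^n(r))dr\le Km(x)$. So $(r,X^n(r))\in D(F)$ almost everywhere, and by (i) Lemma 2.4 applies with $f=F_{1/n}(\cdot,X^n)$ and $Q\le1+|x|^2+Km(x)$. Since $J\ge1$, we have $1+|x|^2\le m(x)/(T-s)$, and (P2) follows. Finally, under $P_n$ the function $U_k$ is absolutely continuous with
\[
U_k'(r)=-\lambda_kX_k(r)+\langle F_{1/n}(r,X(r)),e_k\rangle .
\]
By (i), $|U_k'|\le c_k\sqrt\Psi$ and $|U_k'-b_k|\le c(e_k)\Psi/n$ a.e.\ along the path. Integration gives (P3).

\step{Step 2. The limit law.} By (P2), $P_n(S>R)\le M/R$. With (P3) and the Arzel\`a-Ascoli theorem, this shows that the laws of each $U_k$ are tight in $C(I;\R)$. The laws of $N_k$ and $\beta_j$ do not depend on $n$. So every coordinate $X_k=U_k+N_k$ and $\beta_j$ has tight laws, and hence $(P_n)$ is tight on the countable product $\Omega$. By Prokhorov's theorem, $P_n\to P$ weakly along a subsequence.

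The past and the future increments in (P1) are continuous functions on $\Omega$, and weak limits preserve independence. Thus (P1) holds under $P$, and likewise $X(s)=x$ a.s. It follows that $W:=\sum_j\beta_jv_j$ is a cylindrical Wiener process for the usual augmentation $(\mathcal F_t)$ of the filtration generated by $(X,\beta)$, and that $N_k(t)=\int_s^t\langle e_k,\sqrt G\,dW(r)\rangle$.

\step{Step 3. The equation and the estimate.} Fix $k$, $t$ and $\eps>0$. Everywhere on $\Omega$,
\[
\eps S\pm\Delta_k(t)=\pm\big(U_k(t)-U_k(s)\big)+\int_s^t(\eps\Psi\mp b_k)(r,X(r))\,dr+\eps\int_t^T\Psi(r,X(r))\,dr ;
\]
if $S=\infty$, both sides equal $+\infty$ by \eqref{low}. The integrands are bounded below, so Lemma 2.5 and Fatou's lemma show that these two functions are lower semicontinuous on $\Omega$. So is their maximum $\eps S+|\Delta_k(t)|$, which is nonnegative. The portmanteau theorem, (P2) and (P3) now give, along the subsequence,
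\begin{equation}\label{key}
E\big[\eps S+|\Delta_k(t)|\big]\le\liminf_nE_n\big[\eps S+|\Delta_k(t)|\big]\le\liminf_n\Big(\eps+\frac{c(e_k)}n\Big)M=\eps M .
\end{equation}
Taking $\eps=1$ yields $ES\le M$, which is \eqref{est}. Letting $\eps\to0$ yields $\Delta_k(t)=0$ a.s. Since $\Delta_k$ is continuous in $t$, a.s.\ this holds for all $k$ and $t$.

\step{Step 4. Return to $H$.} As $S<\infty$ a.s., we have $(r,X(r))\in D(F)$ almost everywhere. Step 3 therefore says that \eqref{lin} holds with $f=F(\cdot,X)$, and that $E\int_s^T|f|_{V^*}^2dr\le M$. By Lemma 2.4, $X\in C(I;H)$ a.s. After setting $X:=0$ on the exceptional null set, $X$ is continuous and adapted in $H$, hence progressively measurable.

For $\phi\in D(A)$, multiply \eqref{lin} by $\phi_k$ and sum over $k$. The series $\sum_k\phi_ke_k$ converges to $\phi$ in $D(A)$. So the sums of the terms not involving $N_k$ converge to the corresponding terms of \eqref{weak} for all $t$, outside a null set that does not depend on $\phi$. Hence $\sum_k\phi_kN_k(t)$ converges there too, and by It\^o's isometry it is a version of $\int_s^t\langle\phi,\sqrt G\,dW(r)\rangle$. This proves \eqref{weak}. \eop

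\section{Existence of solutions to the Fokker-Planck equation}

Let $D(L_0)$ be the space spanned by the real and imaginary parts of the functions $u(t,y)=\varphi(t)e^{i\langle y,h(t)\rangle}$, where $\varphi\in C^1([0,T])$, $\varphi(T)=0$ and $h\in C^1([0,T];D(A))$. For $u\in D(L_0)$ put
\[
L_0u:=D_tu+\tfrac12\Tr[GD^2u]+\langle y,ADu\rangle+\langle F,Du\rangle\qquad\text{on }D(F).
\]
The FPE with initial law $\zeta$ asks for a probability kernel $(\mu_t)_{t\in I}$ on $H$ such that
\begin{equation}\label{fpe}
\int_Hu(t,y)\,\mu_t(dy)=\int_Hu(s,y)\,\zeta(dy)+\int_s^t\int_HL_0u(r,y)\,\mu_r(dy)\,dr,\qquad u\in D(L_0).
\end{equation}

\stmt{Theorem 3.1} {\it Suppose that Hypotheses 2.1 and 2.2 hold, and let $\zeta$ be a probability measure on $H$ with $\int m\,d\zeta<\infty$. Then \eqref{sde} has a martingale solution with initial law $\zeta$ whose marginals $\mu_t$ satisfy \eqref{fpe} for all $t\in I$. The left-hand side of \eqref{fpe} is continuous in $t$, and, with $C$ as in Theorem 2.3,
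\[
\sup_{t\in I}\int_H|y|^2\mu_t(dy)<\infty,\qquad\int_s^T\int_H\Psi(r,y)\,\mu_r(dy)\,dr\le2C\int_Hm\,d\zeta .
\]}

\pf Let $x^1,x^2,\dots$ be an independent sample from $\zeta$, and put $\zeta_n:=\frac1n\sum_{i\le n}\delta_{x^i}$. Almost surely all $x^i$ lie in $B$, $\int m\,d\zeta_n\to\int m\,d\zeta$ by the strong law of large numbers, and $\zeta_n\to\zeta$ weakly by Varadarajan's theorem [Du02, Theorem 11.4.1]. Fix such a sample.

Let $P_n$ be the average of the laws from Step 1 with $\alpha=1/n$ and initial points $x^1,\dots,x^n$. For large $n$ it satisfies (P1)--(P3) with $M=2C\int m\,d\zeta$. The independence in (P1) survives averaging because $\beta$ has the same law in each summand. The initial laws $\zeta_n$ are tight and converge to $\zeta$, which has a finite second moment. So Steps 2--4 apply and give a solution $X\in C(I;H)$ with initial law $\zeta$ and $ES\le M$. Together with Lemma 2.4, this proves the two bounds.

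For $h\in C^1([0,T];D(A))$, apply the product rule to $X_kh_k$ and sum over $k$ to get
\[
d\langle X,h\rangle=\big(\langle X,h'+Ah\rangle+\langle F(t,X),h\rangle\big)dt+\langle h,\sqrt G\,dW\rangle .
\]
By It\^o's formula, $u(t,X(t))-u(s,X(s))-\int_s^tL_0u(r,X(r))dr$ is then a stochastic integral with bounded integrand. Since $|L_0u|$ is at most a constant times $\sqrt\Psi$, we may take expectations, which gives \eqref{fpe}. Continuity in $t$ follows from the continuity of the paths and bounded convergence. \eop

\end{document}
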